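# A short proof that Hazewinkel's generators freely generate the quasisymmetric functions over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazewinkel [7] showed that the ring *QSymm* of integral quasisymmetric functions is the polynomial ring on the elements $\lambda_n(M_\alpha)$, where $n\ge1$ and $\alpha$ is a Lyndon word whose letters have greatest common divisor 1. This note gives a shorter proof. The natural map to *QSymm* from a tensor product of copies of the ring of symmetric functions is unitriangular in the monomial bases, which yields generation and independence at once. The one fact about shuffles that is needed is proved by exchanging adjacent blocks.

**MSCS**: 05E05, 68R15

**Key words and key phrases**: Quasisymmetric function, monomial symmetric function, Lyndon word, shuffle, Ditters conjecture.

**Résumé.** Nous donnons une preuve courte du théorème de Hazewinkel sur les générateurs polynomiaux de *QSymm*. Un argument d'échange sur les mots montre que le morphisme naturel d'un produit tensoriel de copies de *Symm* vers *QSymm* est unitriangulaire dans les bases monomiales.

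## 0. Introduction.

That *QSymm* is a polynomial ring over $\mathbf Z$ is the Ditters conjecture of 1972, proved by Hazewinkel in [6]. Baker and Richter [1] gave a topological proof. The sharper theorem with explicit generators is in [7], and a detailed account of it is in Grinberg and Reiner [5, Chapter 6].

The proof below rests on one formula. To each word $w$ we attach partitions $\pi_\alpha(w)$, read off from its Lyndon factorization, and show that

$$\prod_{\alpha} m_{\pi_\alpha(w)}(\alpha)=M_w+(\text{smaller terms}). \tag{0.1}$$

Here $m_\pi(\alpha)$ is the monomial symmetric function $m_\pi$ evaluated at the monomials of $M_\alpha$. Only two classical results are quoted, (1.1) and (1.2) below.

## 1. Words, substitutions and shuffles.

A *word* is a finite sequence $w=[a_1,\dots,a_r]$ of positive integers. Its length is $|w|=r$ and its weight is $a_1+\dots+a_r$. Juxtaposition denotes concatenation, and $g\cdot w=[ga_1,\dots,ga_r]$. The symbol $<$ denotes lexicographic order, in which a proper prefix of a word is smaller than the word.

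A nonempty word is *Lyndon* if $uv<vu$ whenever it is written as $uv$ with $u,v$ nonempty. Let *eLYN* be the set of Lyndon words whose letters have greatest common divisor 1. Scaling the letters preserves the order, so the Lyndon words are exactly the words $g\cdot\alpha$ with $g\ge1$ and $\alpha\in eLYN$, each occurring once.

The two classical results are these.

(1.1) The ring *Symm* of integral symmetric functions is the polynomial ring on the elementary symmetric functions $e_1,e_2,\dots$. The monomial symmetric functions $m_\pi$, for $\pi$ a partition, form a $\mathbf Z$-basis of it [9, I.2].

(1.2) Every word has a unique *Lyndon factorization* $w=\ell_1\ell_2\cdots\ell_k$, with $k\ge0$ and Lyndon words $\ell_1\ge\ell_2\ge\dots\ge\ell_k$ ([3]; see [8, Theorem 5.1.5]).

The *shape* of a monomial $x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}$, with $i_1<\dots<i_r$ and all $a_j>0$, is the word $[a_1,\dots,a_r]$. The ring *QSymm* consists of the integral power series of bounded degree in which monomials of the same shape have the same coefficient. Writing $M_w$ for the sum of all monomials of shape $w$, the $M_w$ form a $\mathbf Z$-basis.

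For $\varphi\in Symm$ and a nonempty word $\alpha$, let $\varphi(\alpha)$ be the result of substituting the monomials of shape $\alpha$ for the variables of $\varphi$. The coefficient of a given monomial in $\varphi(\alpha)$ involves only the finitely many monomials of shape $\alpha$ that divide it. It is therefore well defined, and it is unchanged by an order-preserving renaming of the variables. So $\varphi\mapsto\varphi(\alpha)$ is a ring homomorphism $Symm\to QSymm$. In particular,

$$1+\sum_{n\ge1}e_n(\alpha)t^n=\prod_{\mu\text{ of shape }\alpha}(1+\mu t). \tag{1.3}$$

In the $\lambda$-ring structure used in [7], $\lambda_t(\mu)=1+\mu t$ for every monomial $\mu$, and $\lambda_t$ turns sums into products. Thus (1.3) says that $e_n(\alpha)=\lambda_n(M_\alpha)$, and these are the elements of [7]. No further use is made of $\lambda$-rings.

1.4. *Lemma.* (a) The relation "$uv\ge vu$" between nonempty words $u,v$ is transitive.

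(b) If $u<v$ are Lyndon words, then $uv<vu$.

Proof. (a) Take an integer $B$ larger than all letters of the three words concerned, and let $N(u)$ be the integer with digits $u$ in base $B$. Words of equal length compare as these integers do, and $N(uv)=N(u)B^{|v|}+N(v)$. Hence

$$uv\ge vu\iff \frac{N(u)}{B^{|u|}-1}\ \ge\ \frac{N(v)}{B^{|v|}-1},$$

and the relation on the right is transitive.

(b) If $u$ is not a prefix of $v$, the first position where $u$ and $v$ differ decides. Otherwise $v=uz$ with $z$ nonempty. Then $uz<zu$ because $v$ is Lyndon, so $uv=u(uz)<u(zu)=vu$. ∎

A *shuffle* of $\ell_1,\dots,\ell_k$ is a word together with a colouring of its positions by $1,\dots,k$, such that the letters of colour $i$, read from left to right, spell $\ell_i$.

1.5. *Lemma.* Let $w=\ell_1\cdots\ell_k$ be a Lyndon factorization. Every shuffle of $\ell_1,\dots,\ell_k$ is $\le w$ as a word. If it equals $w$, its colour classes are the $k$ intervals into which the factorization cuts $w$.

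Proof. There are finitely many shuffles. Take any one whose word is largest, and cut it into maximal blocks of constant colour, $s_1s_2\cdots s_m$. Adjacent blocks have different colours, so exchanging two of them gives another shuffle. By maximality $s_is_{i+1}\ge s_{i+1}s_i$, and then by Lemma 1.4(a)

$$s_is_j\ge s_js_i\qquad\text{for all } i<j.$$

Suppose some colour occupies $r\ge2$ blocks, say $t_1,\dots,t_r$ from left to right. Moving $t_1$ past the others one at a time gives

$$t_1t_2\cdots t_r\ \ge\ t_2t_1t_3\cdots t_r\ \ge\ \cdots\ \ge\ t_2\cdots t_rt_1 .$$

This is impossible, because $t_1\cdots t_r$ is Lyndon. So each colour occupies one block, and the $s_i$ are the words $\ell_1,\dots,\ell_k$ in some order. By Lemma 1.4(b), $s_1\ge\dots\ge s_k$. Hence $s_i=\ell_i$ for all $i$, which proves both assertions. ∎

## 2. Free generation of *QSymm*.

2.1. *Theorem* (Hazewinkel [7]). The elements $e_n(\alpha)=\lambda_n(M_\alpha)$, for $\alpha\in eLYN$ and $n\ge1$, are algebraically independent over $\mathbf Z$ and generate the ring *QSymm*.

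Proof. Let $R$ be the tensor product over $\mathbf Z$ of copies of *Symm*, one for each $\alpha\in eLYN$. In a pure tensor, all but finitely many factors are 1. Consider the ring homomorphism

$$\Phi:R\to QSymm,\qquad \bigotimes_\alpha\varphi_\alpha\ \mapsto\ \prod_\alpha\varphi_\alpha(\alpha).$$

By (1.1), $R$ is the polynomial ring on the elements $e_n$ of the various copies, and $\Phi$ sends these to the $e_n(\alpha)$. So we must show that $\Phi$ is bijective. Also by (1.1), $R$ has the $\mathbf Z$-basis $\bigotimes_\alpha m_{\pi_\alpha}$, indexed by the families $(\pi_\alpha)$ of partitions of which all but finitely many are empty.

Given a word $w$ with Lyndon factorization $\ell_1\cdots\ell_k$, write $\ell_i=g_i\cdot\alpha_i$ with $\alpha_i\in eLYN$. Let $\pi_\alpha(w)$ be the partition whose parts are the $g_i$ with $\alpha_i=\alpha$. A family of partitions as above is the same thing as a finite multiset of Lyndon words $g\cdot\alpha$. So by (1.2), $w\mapsto(\pi_\alpha(w))$ is a bijection from words to such families. Therefore $\Phi$ sends the basis of $R$ to the elements

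$$Q_w=\prod_\alpha m_{\pi_\alpha(w)}(\alpha), \tag{2.2}$$

and it suffices to show that the $Q_w$ form a $\mathbf Z$-basis of *QSymm*.

By the definition of the monomial symmetric functions,

$$Q_w=\sum \mu_1^{g_1}\cdots\mu_k^{g_k}, \tag{2.3}$$

with one term for each *unordered* set $\{(\mu_1,g_1),\dots,(\mu_k,g_k)\}$ in which the $\mu_i$ are distinct monomials and $\mu_i$ has shape $\alpha_i$. The factor $\mu_i^{g_i}$ has shape $\ell_i$.

If two of the $\mu_i$ share a variable, the shape of the term is shorter than $w$. If not, colour each variable by the index of the $\mu_i$ containing it. The shape of the term is then a shuffle of $\ell_1,\dots,\ell_k$, so it is $\le w$ by Lemma 1.5.

Now fix a monomial $\nu$ of shape $w$, and cut it into consecutive pieces $\nu_1,\dots,\nu_k$ of shapes $\ell_1,\dots,\ell_k$. Each piece is $\nu_i=\mu_i^{g_i}$ for a unique monomial $\mu_i$ of shape $\alpha_i$. These $\mu_i$ are distinct, since they involve disjoint sets of variables, so they give a term of (2.3) equal to $\nu$. By the second assertion of Lemma 1.5, any term equal to $\nu$ has these same $k$ pieces as its factors. A factor $\mu^g$ determines the pair $(\mu,g)$, because $g$ is the greatest common divisor of its exponents. So there is exactly one such term. Thus

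$$Q_w=M_w+\sum_v c_{w,v}M_v,\qquad c_{w,v}\in\mathbf Z, \tag{2.4}$$

where each $v$ has the same weight as $w$ and either $|v|<|w|$, or $|v|=|w|$ and $v<w$.

Order the finitely many words of a given weight first by length and then lexicographically. By (2.4), the matrix expressing the $Q_w$ in the $M_v$ is unitriangular, hence invertible over $\mathbf Z$. So the $Q_w$ form a basis. ∎

2.5. *Example.* The word $[2,1]$ factors as $[2][1]$, and both factors are multiples of $\alpha=[1]$. Hence

$$Q_{[2,1]}=m_{(2,1)}([1])=M_{[2,1]}+M_{[1,2]}.$$

The word $[1,2,1,2]$ factors as $[1,2][1,2]$. Hence

$$Q_{[1,2,1,2]}=m_{(1,1)}([1,2])=M_{[1,2,1,2]}+2M_{[1,1,2,2]}+M_{[2,2,2]}+M_{[1,3,2]}+M_{[1,1,4]}.$$

2.6. *Remark.* The proof in [7] finds the leading term of $\lambda_n(M_\alpha)$ from a determinant in the Adams operators and a division by $n!$. It proves generation by an induction with three cases, using the composition law for plethysm on Lyndon words outside *eLYN*. It then obtains independence from a separate counting argument. All of these steps are replaced here by the expansion (2.3). The exponents $g_i$ take care of the Lyndon words outside *eLYN*, and summing over unordered sets makes the leading coefficient 1. The rule for the largest shuffle of Lyndon words, which [7] uses without proof, is proved here in Lemma 1.5.

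**Acknowledgement.** The theorem, the ordering by weight, length and lexicographic order, and the plan of finding leading terms from the Lyndon factorization all come from Hazewinkel [7]. He credits an equivalent set of generators to a letter from E. J. Ditters. Evaluating symmetric functions at the monomials of a series is the usual description of plethysm [9, I.8], and it is applied to these generators in [5, §6.5].

The statement of Lemma 1.5 is essentially Radford's [11]; see also Melançon and Reutenauer [10] and [5, §6.2]. Lemma 1.4 is known as well. The relation in it compares the infinite words $uuu\cdots$ and $vvv\cdots$, as in Bergman [2] and in Dolce, Restivo and Reutenauer [4], and its expression in base $B$ is folklore. Exchanging neighbours in an optimal arrangement is a standard device in scheduling [12]. What this note contributes is the use of the basis (2.2) and the exchange proof of Lemma 1.5, for which I know no earlier source.
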